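\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\bR{\mathbb{R}}

\begin{document}

\title{SPDEs with $\alpha$-stable L\'evy noise: \\ a proof without truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Balan's existence theorem for the equation
$$Lu(t,x)=\sigma(u(t,x))\dot Z(t,x)$$
on a bounded domain, where $\sigma$ is Lipschitz and $\dot Z$ is an
$\alpha$-stable L\'evy noise with $\alpha\in(0,2)$, $\alpha\neq1$, not
necessarily symmetric. Earlier proofs solve one equation for each truncation
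level of the noise, show that the solutions are consistent, and paste them along
stopping times. Here the noise is left intact, and the unknown is divided by the
product of the numbers $1+|\zeta|$ over the large jumps $\zeta$ which have
already occurred. After this division the stochastic integral satisfies a $p$-th
moment inequality with $p>\alpha$, and the solution is the fixed point of a
single contraction on the whole time axis. The same inequality constructs the
integral. The two continuity hypotheses of the original theorem are not used.
\end{abstract}

\section{Introduction}

A random forcing with a stable law of index $\alpha$ consists of very many small
shocks and a few very large ones. The small shocks can be controlled in $L^p$
only for $p>\alpha$, and the large ones only for $p<\alpha$. A fixed point
argument for a nonlinear equation needs one exponent which serves for both.

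We show that on a bounded domain this conflict is removed by a random weight.
The equation is
\begin{equation}
\label{spde}
Lu(t,x)=\sigma(u(t,x))\dot Z(t,x),\qquad t>0,\ x\in\cO,
\end{equation}
with vanishing initial and boundary values. Here $\cO\subset\bR^d$ is a bounded
domain, $\sigma:\bR\to\bR$ is Lipschitz, and $Z$ is an $\alpha$-stable L\'evy
noise with $\alpha\in(0,2)$, $\alpha\neq1$. The operator $L$ enters only through
its fundamental solution $G(t,x,y)$, a Borel function on
$(0,\infty)\times\cO\times\cO$. As in \cite{balan14}, a {\bf mild solution} is a
predictable random field $u$ such that, for every $t>0$ and $x\in\cO$,
\begin{equation}
\label{mild}
u(t,x)=\int_0^t\int_{\cO}G(t-s,x,y)\sigma(u(s,y))Z(ds,dy)\quad\mbox{a.s.}
\end{equation}
Theorem 6.1 of Balan \cite{balan14} gives conditions on $G$ under which a mild
solution exists and has bounded $p$-th moments, for some $p>\alpha$, up to
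stopping times which increase to infinity. Our purpose is to prove this theorem
in a simpler way.

The $L^p$ theory of random field solutions with jump noise goes back to Saint
Loubert Bi\'e \cite{bie98}, whose moment condition on the L\'evy measure
excludes stable noise. Mueller \cite{mueller98} and Mytnik \cite{mytnik02}
treated one-sided stable noise when $\sigma$ is a power function. For Lipschitz
$\sigma$, Balan adapted the localization used by Peszat and Zabczyk \cite{PZ07}
for Hilbert-space valued solutions. One deletes the jumps larger than $K$, solves
the resulting equation, proves that the solutions for different $K$ agree until
the first deleted jump, and checks that the pasted field solves (\ref{mild}).

The closest later work, and the most economical proof known to us, is Theorem 3.5
of Chong \cite{chong17a}. It covers general L\'evy noises, includes uniqueness,
and replaces Balan's continuity conditions on $G$ by a lemma on predictable
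versions. It rests on the same localization, and on the general theory of
integration with respect to random measures. Truncation and pasting are also
the method used in \cite{CDH19}, in \cite{chong17b} for the whole space, and
recently in \cite{jimenez26}.

Our argument uses no truncated equations. Let $\zeta_i$ be the jumps of the noise
in $\cO$ of modulus greater than $1$, let $T_i$ be their times, and put
$$R_t=\prod_{T_i<t}(1+|\zeta_i|).$$
Up to constants, this is the growth which the large jumps would produce in an
ordinary differential equation with a linear coefficient. We prove that, for the
full noise and for $p>\alpha$ in the range considered in \cite{balan14},
\begin{equation}
\label{intro-ineq}
E\left|\frac1{R_t}\int_0^t\int_{\cO}H\,dZ\right|^p\le
C(1+t)\,E\int_0^t\int_{\cO}\left|\frac{H(s,y)}{R_s}\right|^pdy\,ds.
\end{equation}
The weight absorbs the large jumps path by path, and it does not disturb the small
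jumps because it is independent of them. By (\ref{intro-ineq}), the right-hand
side of (\ref{mild}) is a contraction in $u$. There is thus no consistency to
prove and nothing to paste, and the stopping times of the theorem are simply the
passage times of $R$. Since the integral is a series of pathwise integrals, no
selection of predictable versions is needed either. Besides elementary measure
theory, we use only the first two moment formulas for Poisson integrals, the
Riesz--Thorin theorem and Banach's fixed point theorem.

Several ingredients are borrowed. The process $R$ is the left-continuous version
of a Dol\'eans-Dade exponential \cite{doleans70}. Exponential weights in
contraction arguments are due to Bielecki \cite{bielecki56}, and random weights
are common in the theory of backward equations \cite{EH97,PPS18}. Weighting an
expectation amounts to changing the measure, and it is classical that a
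semimartingale can be made integrable in this way \cite{bichteler81}. The
independence of small and large jumps also underlies the interlacing construction
\cite[Section IV.9]{IW89}. What we have not found elsewhere is inequality
(\ref{intro-ineq}) and its use in place of localization. The method says nothing
about $\cO=\bR^d$, where $R_t$ is infinite.

The plan of the paper is the following.
\begin{itemize}
\item Section \ref{noise-section} recalls the noise and introduces the weight.
\item Section \ref{int-section} constructs the integral, proves
(\ref{intro-ineq}), and checks that the integral is the one used in
\cite{balan14}.
\item Section \ref{main-section} states and proves the theorem. It ends with a
complement on moments.
\item Appendix \ref{app-section} proves a known inequality for Poisson integrals.
\end{itemize}

\section{Definition of the noise}
\label{noise-section}

On a complete probability space, let $N$ be a Poisson random measure on
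$\bR_+\times\bR^d\times(\bR\setminus\{0\})$ with intensity
$ds\,dy\,\nu_\alpha(dz)$, where
$$\nu_\alpha(dz)=\alpha|z|^{-\alpha-1}
\bigl(c_+1_{\{z>0\}}+c_-1_{\{z<0\}}\bigr)dz,\qquad c_\pm\ge0,\quad c_++c_-=1.$$
Thus $\nu_\alpha(|z|>r)=r^{-\alpha}$. Let $\cF_t$ be generated by the null sets
and the restriction of $N$ to times $s\le t$. The predictable $\sigma$-field $\cP$
on $\Omega\times\bR_+\times\cO$ is generated by the sets $F\times(a,b]\times A$
with $F\in\cF_a$ and $F\times\{0\}\times A$ with $F\in\cF_0$, where $A\subset\cO$
is Borel. It makes all left-continuous adapted processes and all Borel functions
of $(t,x)$ measurable.

Let $\Gamma_0=\{|z|>1\}$ and $\Gamma_j=\{2^{-j}<|z|\le2^{1-j}\}$ for $j\ge1$. The
restrictions $N_j$ of $N$ to $\bR_+\times\cO\times\Gamma_j$ are independent. Since
$\cO$ is bounded, each $N_j$ has finitely many atoms in any bounded time
interval, at distinct positive times; we discard the null set on which this
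fails. Put
$$Z_j(ds,dy)=\int_{\Gamma_j}z\,N_j(ds,dy,dz)-m_j\,ds\,dy,\qquad
m_j=\begin{cases}0&\mbox{if }\alpha<1,\\
\int_{\Gamma_j}z\,\nu_\alpha(dz)&\mbox{if }\alpha>1.\end{cases}$$
For each $\omega$, this is a finite signed measure on every set $(0,t)\times\cO$.
The {\bf $\alpha$-stable L\'evy noise} of \cite[Section 2]{balan14} is given, for
bounded Borel sets $B\subset\bR_+\times\cO$, by the almost surely convergent series
\begin{equation}
\label{def-Z}
Z(B)=\sum_{j\ge0}Z_j(B).
\end{equation}

Denote by $(T_i,X_i,\zeta_i)$, with $T_1<T_2<\dots$, the atoms of $N_0$. The
{\bf weight}
$$R_t=\prod_{T_i<t}(1+|\zeta_i|),\qquad t\ge0,$$
takes values in $[1,\infty)$, and is non-decreasing, left-continuous and adapted.
It jumps by $R_{T_i}|\zeta_i|$ just after time $T_i$, so that
\begin{equation}
\label{R-identity}
R_t=1+\sum_{T_i<t}R_{T_i}|\zeta_i|.
\end{equation}
For $K\ge1$, let $\tau_K=\inf\{t\ge0;R_t>K\}$. This is a stopping time, since
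$\tau_K\le t$ if and only if $\prod_{T_i\le t}(1+|\zeta_i|)>K$. Moreover,
\begin{equation}
\label{tau}
\{t\le\tau_K\}=\{R_t\le K\},\qquad\mbox{and hence}\qquad\tau_K\uparrow\infty.
\end{equation}

\section{Stochastic integration}
\label{int-section}

From now on $p$ is a fixed number such that
\begin{equation}
\label{range-p}
p\in(\alpha,1)\ \mbox{ if }\alpha<1,\qquad p\in(\alpha,2]\ \mbox{ if }\alpha>1.
\end{equation}
We write $\|\xi\|_p=(E|\xi|^p)^{1/(p\vee1)}$. In both cases
$\|\sum_j|\xi_j|\,\|_p\le\sum_j\|\xi_j\|_p$.

For a predictable field $H$ and $t\ge0$, we define
\begin{equation}
\label{def-I}
I_t(H)=\int_0^t\int_{\cO}H(s,y)Z(ds,dy):=\sum_{j\ge0}\int_{(0,t)\times\cO}H\,dZ_j .
\end{equation}
The terms are Lebesgue integrals, computed for each $\omega$. We set $I_t(H)=0$
at any $\omega$ for which one of the integrals, or the series, fails to converge
absolutely. The size of an integrand is measured by
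$$[H]_t=E\int_0^t\int_{\cO}\left|\frac{H(s,y)}{R_s}\right|^pdy\,ds.$$

\begin{theorem}
\label{weighted-th}
If $H$ is predictable and $[H]_t<\infty$, then the integrals and the series in
{\rm(\ref{def-I})} converge absolutely a.s., and
\begin{equation}
\label{weighted-ineq}
E\left|\frac{I_t(H)}{R_t}\right|^p\le C(1+t)[H]_t,
\end{equation}
where $C$ depends only on $\alpha$, $p$ and the volume $|\cO|$. In particular,
$I_t$ is a.s.\ linear on such integrands.
\end{theorem}

\noindent{\bf Proof:} Let $V(s,y)=H(s,y)/R_s$, which is predictable, and let
$h=[H]_t$.

{\em Step 1. The large jumps.} By (\ref{R-identity}),
\begin{equation}
\label{large}
\Bigl|\sum_{T_i<t}H(T_i,X_i)\zeta_i\Bigr|
\le\sum_{T_i<t}|V(T_i,X_i)|\,R_{T_i}|\zeta_i|
\le R_t\max_{T_i<t}|V(T_i,X_i)|,
\end{equation}
an empty maximum being $0$. By the compensation formula (\ref{compensation}), the
$p$-th moment of the maximum is at most
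$$E\sum_{T_i<t}|V(T_i,X_i)|^p=\nu_\alpha(\Gamma_0)\,h=h.$$

{\em Step 2. The drift.} The terms $m_j\,ds\,dy$ are present only if $\alpha>1$.
Then $p>1$ and $|m_0|\le\alpha/(\alpha-1)$. Since $R_s\le R_t$ for $s<t$,
H\"older's inequality gives
$$E\left(\frac1{R_t}\int_0^t\int_{\cO}|H|\,dy\,ds\right)^p\le(t|\cO|)^{p-1}h.$$
This also shows that all the integrals in (\ref{def-I}) exist a.s.

{\em Step 3. The small jumps.} Let $j\ge1$ and $\cG_s=\cF_s\vee\sigma(N_0)$. The
part of $N_j$ after time $s$ is independent of $\cG_s$, so Lemma
\ref{poisson-lemma} applies to $N_j$ in this larger filtration. As $R_t$ is
$\cG_0$-measurable, the field
$$Y(s,y,z)=z\,H(s,y)/R_t$$
is $(\cG_s)$-predictable, and $|Y|\le|z|\,|V|$ for $s<t$. Path by path,
$R_t^{-1}\int H\,dZ_j$ is the integral of $Y$ against $N_j$ if $\alpha<1$, and
against $N_j$ minus its intensity if $\alpha>1$. On $\Gamma_j$ we have
$|z|^p\le4\cdot2^{-jp}$, and $\nu_\alpha(\Gamma_j)\le2^{j\alpha}$. Therefore
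$$E\left|\frac1{R_t}\int_{(0,t)\times\cO}H\,dZ_j\right|^p
\le2h\int_{\Gamma_j}|z|^p\nu_\alpha(dz)\le8\cdot2^{-j(p-\alpha)}h.$$

Since $p>\alpha$, the last bounds decay geometrically. Adding the three
contributions with the subadditivity of $\|\cdot\|_p$, we obtain the absolute
convergence of the series and (\ref{weighted-ineq}); in Step 2 we use
$t^{p-1}\le1+t$. $\Box$

\vspace{3mm}

For a predictable field $V$, we define the stochastic convolution by
(\ref{def-I}) at every point $(t,x)$:
$$\cK V(t,x)=\int_0^t\int_{\cO}G(t-s,x,y)V(s,y)Z(ds,dy).$$

\begin{lemma}
\label{pred-lemma}
The field $\cK V$ is predictable.
\end{lemma}

\noindent{\bf Proof:} Let $\mu$ be the positive or the negative part of some $Z_j$.
We claim that
$$(\omega,t,x)\mapsto\int_{(0,t)\times\cO}f(t,x;\omega,s,y)\,\mu(\omega,ds,dy)$$
is predictable for every $\cB(\bR_+\times\cO)\otimes\cP$-measurable $f\ge0$. If $f$
is the product of a Borel indicator $1_D(t,x)$ and the indicator of a generating
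set of $\cP$, then the integral is $1_D(t,x)$ times a left-continuous adapted
process. Since $\mu((0,t)\times\cO)<\infty$, the claim follows by the monotone
class theorem. Apply it to the positive and negative parts of
$1_{\{s<t\}}G(t-s,x,y)V(s,y)$. Then each term of the series defining $\cK V$ is
predictable, and so is the set on which all the convergence is absolute. $\Box$

\vspace{3mm}

It remains to compare (\ref{def-I}) with the integral of
\cite[Section 4]{balan14}. Call {\em simple} a linear combination of fields
$\xi1_{(a,b]}(s)1_A(y)$ with $\xi$ bounded and $\cF_a$-measurable. Such a field
has integral $\xi Z((a\wedge t,b\wedge t]\times A)$. In \cite{balan14}, the
integral of a predictable $H\in L^\alpha:=L^\alpha(\Omega\times(0,t)\times\cO)$ is
the limit in probability of the integrals of any simple fields which converge to
$H$ in $L^\alpha$. The integrand in (\ref{mild}) is only known to be in $L^\alpha$
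after stopping, and its integral is understood accordingly.

\begin{lemma}
\label{same-lemma}
Let $H$ be predictable with $[H]_t<\infty$, and let $\tau\le\infty$ be a stopping
time such that $H1_{[0,\tau]}\in L^\alpha$; every $\tau_K$ has this property. Then,
a.s.\ on $\{t\le\tau\}$, $I_t(H)$ equals the integral of $H1_{[0,\tau]}$ in the
sense of {\rm\cite{balan14}}.
\end{lemma}

\noindent{\bf Proof:} By (\ref{tau}), $H1_{[0,\tau_K]}\in L^p\subset L^\alpha$. On
$\{t\le\tau\}$ we have $I_t(H)=I_t(H1_{[0,\tau]})$ path by path, so we may take
$\tau=\infty$. There are simple $H_n$ with $H_n\to H$ in $L^\alpha$ and
$[H_n-H]_t\to0$: first approximate $H$ by the bounded fields $H1_{\{|H|\le k\}}$,
using dominated convergence, and then approximate these in $L^p$ by simple fields.
By (\ref{def-Z}), and since $N$ a.s.\ has no atom at time $t$, $I_t(H_n)$ is the
elementary integral of $H_n$. By (\ref{weighted-ineq}), it converges to $I_t(H)$
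in probability. $\Box$

\section{The main result}
\label{main-section}

For $t>0$, let
$$J_p(t)=\sup_{x\in\cO}\int_{\cO}|G(t,x,y)|^p\,dy.$$
Any locally integrable majorant of this function would serve equally well below.

\begin{theorem}
\label{main-th}
Let $\alpha\in(0,2)$, $\alpha\neq1$, let $\cO$ be a bounded domain, and let
$\sigma$ be Lipschitz. Suppose that, for some $p$ satisfying
{\rm(\ref{range-p})},
\begin{equation}
\label{cond}
\int_0^TJ_p(t)\,dt<\infty\quad\mbox{for all }T>0.
\end{equation}
Then {\rm(\ref{spde})} has a mild solution $u$ such that
\begin{equation}
\label{weighted-bound}
\sup_{(t,x)\in[0,T]\times\cO}E\left|\frac{u(t,x)}{R_t}\right|^p<\infty
\quad\mbox{for all }T>0,
\end{equation}
and this solution is unique up to modification. The stopping times $\tau_K$
increase to $\infty$, and for all $T>0$ and $K\ge1$,
\begin{equation}
\label{stopped-bound}
\sup_{(t,x)\in[0,T]\times\cO}E\bigl(|u(t,x)|^p1_{\{t\le\tau_K\}}\bigr)<\infty.
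\end{equation}
\end{theorem}

Theorem 6.1 of \cite{balan14} asserts the existence of a mild solution and of
stopping times $\tau_K\uparrow\infty$ satisfying (\ref{stopped-bound}). It assumes
(\ref{cond}) and, in addition, that $G$ is continuous in the mean of order $p$ in
$t$ and in $x$. It is therefore contained in Theorem \ref{main-th}.

\begin{example}(Heat equation)
{\rm For $L=\frac{\partial}{\partial t}-\frac12\Delta$, the Dirichlet kernel is
bounded by the Gaussian one, so $J_p(t)\le c\,t^{-d(p-1)/2}$. The theorem applies
whenever $\alpha<1+2/d$ and $\alpha\neq1$. This is the range obtained in
\cite{chong17a,CDH19}.}
\end{example}

\subsection{Proof of Theorem \ref{main-th}}

{\em Step 1. The space.} Let $C_\sigma>0$ be a Lipschitz constant for $\sigma$, and
let $C$ be the constant in (\ref{weighted-ineq}). By (\ref{cond}) and dominated
convergence, we can choose $0\le\lambda_1\le\lambda_2\le\dots$ such that
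\begin{equation}
\label{lambda}
C(1+n)\int_0^ne^{-\lambda_nr}J_p(r)\,dr\le\frac1{2C_\sigma^p},\qquad n\ge1.
\end{equation}
Put $\lambda(t)=\lambda_n$ for $n-1\le t<n$. Let $\cX$ be the space of predictable
fields $V$, taken up to modification, for which
$$\|V\|:=\sup_{t\ge0,\ x\in\cO}e^{-t\lambda(t)}
E\left|\frac{V(t,x)}{R_t}\right|^p<\infty,$$
with the metric $d(V,W)=\|V-W\|^{1/(p\vee1)}$.

This space is complete. Indeed, if $\sum_kd(V_k,V_{k+1})<\infty$, then $V_k(t,x)$
converges a.s.\ for each $(t,x)$. The field $V$ which equals the limit where it
exists, and $0$ elsewhere, is predictable, and
$d(V_k,V)\le\sum_{l\ge k}d(V_l,V_{l+1})$.

Since $R\ge1$, the constants belong to $\cX$. Hence $V\mapsto\sigma(V)$ maps $\cX$
into itself, with $\|\sigma(V)-\sigma(W)\|\le C_\sigma^p\|V-W\|$.

{\em Step 2. The contraction.} Let $V\in\cX$, $x\in\cO$ and $n-1\le t<n$, and put
$H(s,y)=1_{\{s<t\}}G(t-s,x,y)V(s,y)$. Since $\lambda(s)\le\lambda_n$ for $s<t$,
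$$[H]_t\le\|V\|\int_0^tJ_p(t-s)\,e^{s\lambda_n}ds
\le\|V\|\,e^{t\lambda_n}\int_0^ne^{-\lambda_nr}J_p(r)\,dr.$$
By Theorem \ref{weighted-th}, Lemma \ref{pred-lemma} and (\ref{lambda}), $\cK$ is
a linear map of $\cX$ into itself with $\|\cK V\|\le\|V\|/(2C_\sigma^p)$. Thus
$\Phi(V)=\cK(\sigma(V))$ satisfies
\begin{equation}
\label{contraction}
\|\Phi(V)-\Phi(W)\|\le\tfrac12\|V-W\|.
\end{equation}

{\em Step 3. Conclusion.} By Banach's theorem, $\Phi$ has a fixed point $u\in\cX$.
The identity $u=\Phi(u)$ is (\ref{mild}), and (\ref{weighted-bound}) holds because
$t\lambda(t)$ is locally bounded. By (\ref{tau}), $\tau_K\uparrow\infty$ and
$$E\bigl(|u(t,x)|^p1_{\{t\le\tau_K\}}\bigr)\le
K^p\,E\left|\frac{u(t,x)}{R_t}\right|^p,$$
which proves (\ref{stopped-bound}). Finally, Step 2 uses the values of $V$ only
before time $t$. So (\ref{contraction}) also holds with the suprema restricted to
$t\le T$, and two mild solutions satisfying (\ref{weighted-bound}) are
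modifications of each other. $\Box$

\subsection{Other weights}

The proof of the theorem is now complete. We add two facts which follow by varying
the weight. The first recovers the particular stopping times chosen in
\cite{balan14}. The second should be compared with Theorem 3.5(2) of
\cite{chong17a}, which gives moment bounds when $\sigma$ grows at most like
$|u|^\gamma$ with $\gamma<1$.

\begin{proposition}
Let $u$ be the solution given by Theorem {\rm\ref{main-th}}.

{\rm(a)} The bound {\rm(\ref{stopped-bound})} also holds with $\tau_K$ replaced by
$\inf\{T_i;|\zeta_i|>K\}$.

{\rm(b)} $\sup_{(t,x)\in[0,T]\times\cO}E|u(t,x)|^r<\infty$ for all
$r\in(0,\alpha)$ and $T>0$.
\end{proposition}

\noindent{\bf Proof:} Fix $K\ge1$ and $\theta\in(0,1]$ with $(1-\theta)p<\alpha$,
and let
$$\widetilde R_t=\prod_{T_i<t,\ |\zeta_i|>K}(1+|\zeta_i|^\theta)
=1+\sum_{T_i<t,\ |\zeta_i|>K}\widetilde R_{T_i}|\zeta_i|^\theta.$$
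Theorem \ref{weighted-th} holds with $\widetilde R$ in place of $R$, with a
constant depending also on $K$ and $\theta$. To see this, split $Z_0$ according
to whether $1<|z|\le K$ or $|z|>K$. The first part is treated with the small
jumps, adjoining to the filtration only the jumps larger than $K$. The second
part is treated as in Steps 1 and 2 of that proof. The maximum in (\ref{large})
is now that of $|V(T_i,X_i)|\,|\zeta_i|^{1-\theta}$, and its $p$-th moment is at
most $h\int_{|z|>K}|z|^{(1-\theta)p}\nu_\alpha(dz)<\infty$.

The proof of Theorem \ref{main-th} then gives a fixed point of $\Phi$ satisfying
(\ref{weighted-bound}) with $\widetilde R$ in place of $R$. It is a modification
of $u$: the map $\Phi$ does not depend on the weight, and at each $(t,x)$ both
fixed points are the limit in probability of $\Phi^k(0)(t,x)$.

For (a), take $\theta=1$ and note that $\widetilde R_t=1$ for
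$t\le\inf\{T_i;|\zeta_i|>K\}$. For (b), take $K=1$ and $\theta=1-r/p$. By
H\"older's inequality,
$$E|u(t,x)|^r\le\bigl(E|u(t,x)/\widetilde R_t|^p\bigr)^{r/p}
\bigl(E\widetilde R_t^{\,r/\theta}\bigr)^{\theta}.$$
The exponential formula for Poisson measures gives
$$E\widetilde R_t^{\,r/\theta}=\exp\Bigl\{t|\cO|\int_{\Gamma_0}
\bigl((1+|z|^\theta)^{r/\theta}-1\bigr)\nu_\alpha(dz)\Bigr\},$$
which is finite since the integrand is $O(|z|^r)$ and $r<\alpha$. $\Box$

\appendix
\section{An auxiliary result}
\label{app-section}

Let $M$ be a Poisson random measure on $\bR_+\times S$ with intensity
$\mu=ds\otimes\pi$, where $\pi$ is a finite measure. Suppose that $M$ is adapted to
a filtration $(\cG_s)$, and that its restriction to $(s,\infty)\times S$ is
independent of $\cG_s$ for every $s$. All integrals below are over
$(0,t)\times S$. For a $(\cG_s)$-predictable field $Y$, the compensation formula
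and the It\^o isometry \cite[Section II.3]{IW89} state that
\begin{equation}
\label{compensation}
E\int|Y|\,dM=E\int|Y|\,d\mu,\qquad
E\Bigl|\int Y\,d(M-\mu)\Bigr|^2=E\int|Y|^2d\mu,
\end{equation}
the second whenever its right-hand side is finite. The following consequence is
well known; see \cite{bie98}, \cite[Lemma 8.22]{PZ07} and the survey \cite{MR14}.

\begin{lemma}
\label{poisson-lemma}
If $Y$ is $(\cG_s)$-predictable and $E\int|Y|^pd\mu<\infty$, then
\begin{align*}
E\Bigl|\int Y\,dM\Bigr|^p&\le E\int|Y|^pd\mu&&\mbox{if }0<p\le1,\\
E\Bigl|\int Y\,d(M-\mu)\Bigr|^p&\le2E\int|Y|^pd\mu&&\mbox{if }1\le p\le2.
\end{align*}
\end{lemma}

\noindent{\bf Proof:} If $p\le1$, then $|\int Y\,dM|^p\le\int|Y|^pdM$, because
these integrals are finite sums, and we apply (\ref{compensation}). For
$1\le p\le2$, consider the linear map $Y\mapsto\int Y\,d(M-\mu)$ on
complex-valued predictable fields. By (\ref{compensation}), it has norm at most
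$2$ from $L^1(P\otimes\mu)$ to $L^1(P)$, and at most $1$ from $L^2(P\otimes\mu)$
to $L^2(P)$. By the Riesz--Thorin theorem, its norm from $L^p(P\otimes\mu)$ to
$L^p(P)$ is at most $2^{2/p-1}$. The $p$-th power of this number is
$2^{2-p}\le2$. $\Box$

\end{document}
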